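\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\sh}{\mathcal{SH}}

\title{Simultaneously hyperbolic elements from Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cui and Wan proved that if a group acts on finitely many Gromov-hyperbolic spaces and each action has a hyperbolic element, then some element is hyperbolic for all of the actions. We give a short proof from the four-point inequality and Ramsey's theorem for triangles. It treats lineal, focal and general type actions alike, and it uses no boundaries, contracting elements or quasimorphisms. The same argument recovers their positive density theorem and answers a question of Fioravanti--Kerr.
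\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to give an elementary answer to the following question.

\begin{question}\label{que}
Suppose that a group $G$ acts by isometries on Gromov-hyperbolic spaces $X_1,\ldots,X_l$, and that each action has a hyperbolic element. Can a single element be chosen for all $l$ actions?
\end{question}

An action has a hyperbolic element exactly when it is neither elliptic nor horocyclic (Gromov \cite{Gro87}; see \cite[Theorem~4.2]{ABO19}). We use the hypothesis only in the form given in Question~\ref{que}. As in \cite{CW25}, we write $\sh(G)$ for the set of elements of $G$ that are hyperbolic on every $X_i$.

For actions without parabolic elements, a positive answer was given by Clay--Uyanik \cite[Theorem~5.1]{CU18} and by Genevois \cite[Proposition~6.68]{Gen19}. Balasubramanya--Fern\'os \cite{BF24} settled the case of general type actions by means of random walks. The general case is due to Cui--Wan.

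\begin{theorem}[{\cite[Theorem~1.1]{CW25}}]\label{thm:SH}
If a group $G$ acts by isometries on Gromov-hyperbolic spaces $X_1,\ldots,X_l$ and none of the actions is elliptic or horocyclic, then $\sh(G)\neq\varnothing$.
\end{theorem}

They also showed that these elements fill a definite part of every large ball. Let $S^{\le n}$ be the ball of radius $n$ about the identity in the word metric of a generating set $S$.

\begin{theorem}[{\cite[Theorem~1.2]{CW25}}]\label{thm:density}
Under the hypotheses of Theorem~\ref{thm:SH}, every finite generating set $S$ of $G$ admits a constant $c\in(0,1)$ with
\[
\sharp\bigl(S^{\le n}\cap\sh(G)\bigr)>c\cdot\sharp S^{\le n}
\quad\text{for all large } n.
\]
\end{theorem}

We give a new proof of both theorems. Call a triangle in a $\delta$-hyperbolic space \emph{almost isosceles} if two of its side lengths differ by at most $10\delta$, and fix basepoints $o_i\in X_i$. Theorem~\ref{thm:SH} results from three observations.
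\begin{enumerate}
\item[(a)] If none of $x^{-1}y$, $y^{-1}z$, $x^{-1}z$ is hyperbolic on $X_i$, then the triangle $xo_i,yo_i,zo_i$ is almost isosceles.
\item[(b)] There are arbitrarily long lists $x_1,\ldots,x_R\in G$ in which no three terms give an almost isosceles triangle in any $X_i$. Products of random powers of the given hyperbolic elements will do.
\item[(c)] If $\sh(G)$ were empty, we could colour each pair $\{j,k\}$ by a space on which $x_j^{-1}x_k$ is not hyperbolic. Ramsey's theorem would give a monochromatic triangle, which (a) and (b) forbid.
\end{enumerate}

\begin{remark}
We compare this with the closest earlier arguments.
\begin{enumerate}
\item The proof in \cite{CW25} separates the actions by type. For those of general type it first establishes a theorem on simultaneously contracting elements, using the Extension Lemma of Yang and Wan--Xu--Yang and an induction on $l$ with four cases. Lineal and focal actions are handled by Busemann quasimorphisms on a finite-index subgroup, and the two parts are then combined. None of these steps occurs here. In particular, we neither use nor reprove the theorem on contracting elements \cite[Theorem~1.4]{CW25}.
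\item Kassel--Potrie \cite[Theorem~1.5]{KP25} adapt the method of Abels--Margulis--Soifer to the dynamics on Gromov boundaries. They allow semigroups and obtain uniform proximality, which is a stronger conclusion, but their hypotheses exclude focal actions.
\item Several of our ingredients are known. Observation (a) is a coarse version of Serre's lemma on elliptic automorphisms of trees, and is contained in an inequality of Oreg\'on-Reyes \cite[Theorem~1.2]{OR18}; we include a short direct proof. The count behind (b) discards two bad choices at a time, as does the count in \cite{CW25}, although our choices control only distances. The colouring in (c) is the one used to derive Schur's theorem from Ramsey's. What we have not found in earlier work is the combination of (a), (b) and (c).
\end{enumerate}
\end{remark}

\subsection{An application}

The proof bounds the exponents that it uses, and this has the following consequence.

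\begin{corollary}\label{cor:FK}
Let $G$ act by isometries on $\delta$-hyperbolic spaces $X_1,\ldots,X_l$, and let $g,h\in G$ and $\varepsilon>0$. Suppose that on each $X_i$ at least one of $g,h$ has stable translation length at least $\varepsilon$. Then $g^mh^n\in\sh(G)$ for some integers
\[
1\le m,n\le 162\,l\,(l!)^4\,(1+24\delta/\varepsilon).
\]
\end{corollary}

Fioravanti--Kerr obtained a uniform bound for trees \cite[Theorem~A.1]{FK24}. In the same paper they asked whether, for hyperbolic spaces, there is a bound depending only on $l$, $\delta$ and $\varepsilon$. Corollary~\ref{cor:FK} shows that there is.

\medskip
\paragraph{\textbf{Structure of the paper}}
Section~\ref{sec:one} deals with a single space. Subsection~\ref{subsec:prelim} fixes the definitions, and Subsection~\ref{subsec:lemmas} proves the two lemmas behind (a) and (b). Section~\ref{sec:SH} deals with several spaces. Theorem~\ref{thm:SH} and Corollary~\ref{cor:FK} are proved in Subsection~\ref{subsec:existence}, and Theorem~\ref{thm:density} in Subsection~\ref{subsec:density}.

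\section{Isometries of a single hyperbolic space}\label{sec:one}

This section contains all the geometry that we need.

\subsection{Preliminaries}\label{subsec:prelim}

In a metric space $(X,d)$, put $(x\cdot y)_w=\frac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr)$. For $\delta\ge0$, we call $X$ \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:gromov}
(x\cdot z)_w\ge\min\{(x\cdot y)_w,\,(y\cdot z)_w\}-\delta
\end{equation}
for all $x,y,z,w\in X$. Written out in distances, this is the \emph{four-point inequality}
\begin{equation}\label{eq:four}
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}
A geodesic space with uniformly thin triangles satisfies \eqref{eq:gromov} for some $\delta$ \cite[Proposition~III.H.1.22]{BH99}. Our arguments do not require $X$ to be geodesic or proper.

The \emph{stable translation length} of an isometry $g$ is
\[
\tau(g)=\lim_{n\to\infty}\frac{d(x,g^ny)}{n}.
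\]
It does not depend on $x,y\in X$, it is invariant under conjugation, and $\tau(g^n)=|n|\,\tau(g)$ for $n\in\mathbb Z$. The isometry $g$ is \emph{hyperbolic} if $\tau(g)>0$. This agrees with the definition by fixed points at infinity; see \cite[Chapter~10, Proposition~6.3]{CDP90} and \cite[Section~6.1]{DSU17}.

\subsection{Orbits and triangles}\label{subsec:lemmas}

Let $X$ be $\delta$-hyperbolic. Part (1) of the first lemma is classical. We run its usual proof (see \cite[Chapter~9, Lemma~2.2]{CDP90} or \cite[Theorem~1.1]{OR18}) with distances measured from an arbitrary point, which also gives part (2).

\begin{lemma}\label{lem:orbit}
Let $g$ be an isometry of $X$, and let $x,y\in X$.
\begin{enumerate}
\item If $g$ is not hyperbolic, then $d(y,g^2y)\le d(y,gy)+2\delta$.
\item If $\tau(g)>24\delta$, then for each $r\in\mathbb R$ at most two integers $n$ satisfy $|d(x,g^ny)-r|\le10\delta$.
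\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(n)=d(x,g^ny)$ and $\kappa=d(y,g^2y)-d(y,gy)$. Apply \eqref{eq:four} in two ways to the points $x$, $g^{n-1}y$, $g^ny$, $g^{n+1}y$, and subtract $d(y,gy)$. This gives
\begin{align}
\varphi(n)+\kappa&\le\max\{\varphi(n-1),\ \varphi(n+1)\}+2\delta,\label{eq:lower}\\
\varphi(n+1)&\le\max\{\varphi(n-1),\ \varphi(n)+\kappa\}+2\delta.\label{eq:upper}
\end{align}

Suppose that $\kappa>2\delta$. By \eqref{eq:lower}, from any integer we can step to an adjacent one so that $\varphi$ increases by at least $\kappa-2\delta>0$. A sequence of such steps cannot turn back. So for each $n$ there is a sign $\sigma=\pm1$ with
\begin{equation}\label{eq:climb}
\varphi(n+\sigma k)\ge\varphi(n)+k(\kappa-2\delta)\qquad\text{for all }k\ge0 .
\end{equation}
In particular $\tau(g)>0$. This proves (1).

By \eqref{eq:upper}, the quantity $\max\{\varphi(n-1),\varphi(n)\}$ grows by at most $\max\{\kappa,0\}+2\delta$ when $n$ increases by one. Hence $\tau(g)\le\max\{\kappa,0\}+2\delta$. If $\tau(g)>24\delta$, it follows that $\kappa-2\delta>20\delta$. Given $n_1<n_2<n_3$, inequality \eqref{eq:climb} at $n=n_2$ then shows that $\varphi(n_1)$ or $\varphi(n_3)$ exceeds $\varphi(n_2)+20\delta$. This proves (2).
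\end{proof}

The second lemma is observation (a).

\begin{lemma}\label{lem:triangle}
Let $u,v,w$ be isometries of $X$ such that none of $u^{-1}v$, $v^{-1}w$, $u^{-1}w$ is hyperbolic. Then for every $o\in X$ the triangle $uo,vo,wo$ is almost isosceles.
\end{lemma}

\begin{proof}
For isometries $p,q$, write $|p|=d(o,po)$ and
\[
\langle p,q\rangle=2\,(po\cdot qo)_o=|p|+|q|-|p^{-1}q|.
\]
With $f=u^{-1}v$ and $g=v^{-1}w$, the side lengths are $|f|$, $|g|$ and $|fg|$. The hypothesis is symmetric in $u,v,w$, so we may assume that $|fg|$ is the largest. Put $\mu=\min\{|f|,|g|\}$. Then
\[
\langle f,fg\rangle=|f|+|fg|-|g|\ge\mu,\qquad
\langle (fg)^{-1},g^{-1}\rangle=|fg|+|g|-|f|\ge\mu .
\]
For $h\in\{f,g,fg\}$, Lemma~\ref{lem:orbit}(1) gives $\langle h^{-1},h\rangle=2|h|-|h^2|\ge\mu-2\delta$. Thus $\langle p,q\rangle\ge\mu-2\delta$ for any two consecutive terms $p,q$ of the sequence
\[
f^{-1},\quad f,\quad fg,\quad (fg)^{-1},\quad g^{-1},\quad g .
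\]
Four applications of \eqref{eq:gromov}, each costing $2\delta$, yield
\[
|f|+|g|-|fg|=\langle f^{-1},g\rangle\ge\mu-10\delta .
\]
Therefore $0\le|fg|-\max\{|f|,|g|\}\le10\delta$.
\end{proof}

\section{Construction of simultaneously hyperbolic elements}\label{sec:SH}

From now on $G$ acts by isometries on spaces $(X_1,d_1),\ldots,(X_l,d_l)$, which we may take to be $\delta$-hyperbolic for a common $\delta$. Let $o_i\in X_i$ be a basepoint and let $\tau_i$ denote stable translation length on $X_i$. Set
\[
R=3\cdot l!,\qquad M=2lR^3 .
\]

We use Ramsey's theorem \cite{Ram30} in the following form: \emph{if the edges of the complete graph on $R$ vertices are coloured with $l$ colours, then some triangle is monochromatic.} (This is clear for $l=1$. For $l\ge2$, any vertex is joined in a single colour to $3\cdot(l-1)!$ others. Either that colour occurs between two of them, or induction applies to them.)

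\subsection{Existence}\label{subsec:existence}

All our results come from the next proposition. For Theorem~\ref{thm:SH} alone one can take $g_1=\cdots=g_R=1$.

\begin{proposition}\label{prop:main}
Let $a_1,\ldots,a_t\in G$, and suppose that for each $i$ there is an $s$ with $\tau_i(a_s)>24\delta$. For $1\le j\le R$ put
\[
P_j=\{a_1^{n_1}\cdots a_t^{n_t} : (j-1)M<n_1,\ldots,n_t\le jM\}.
\]
Then for any $g_1,\ldots,g_R\in G$ there are elements $x_j\in g_jP_j$, $1\le j\le R$, such that $x_j^{-1}x_k\in\sh(G)$ for some $j<k$.
\end{proposition}

\begin{proof}
Choose $x_1,\ldots,x_R$ by drawing all $tR$ exponents independently and uniformly from their ranges. For an index $i$ and distinct indices $j,k,m$, consider the event
\begin{equation}\label{eq:bad}
\bigl|\,d_i(x_ko_i,x_jo_i)-d_i(x_ko_i,x_mo_i)\,\bigr|\le10\delta .
\end{equation}
Take $s$ with $\tau_i(a_s)>24\delta$, and fix all the exponents except the exponent $n$ of $a_s$ in $x_j$. Then $x_j=ua_s^nv$ with $u,v$ fixed. The second distance in \eqref{eq:bad} is constant, and the first is $d_i(u^{-1}x_ko_i,\,a_s^nvo_i)$. By Lemma~\ref{lem:orbit}(2), at most two of the $M$ values of $n$ satisfy \eqref{eq:bad}. So the event has probability at most $2/M=1/(lR^3)$. There are fewer than $lR^3$ such events, so some choice of $x_1,\ldots,x_R$ avoids them all. For this choice, no triangle $x_jo_i,x_ko_i,x_mo_i$ is almost isosceles.

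Suppose that $x_j^{-1}x_k\notin\sh(G)$ for all $j<k$. Colour each pair $j<k$ by an index $i$ such that $x_j^{-1}x_k$ is not hyperbolic on $X_i$. Ramsey's theorem gives distinct $j,k,m$ whose three pairs have the same colour $i$. By Lemma~\ref{lem:triangle}, the triangle $x_jo_i,x_ko_i,x_mo_i$ is almost isosceles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SH}]
For each $i$ choose $a_i\in G$ that is hyperbolic on $X_i$, and replace it by a power so that $\tau_i(a_i)>24\delta$. Proposition~\ref{prop:main}, applied to $a_1,\ldots,a_l$, gives an element of $\sh(G)$.
\end{proof}

The ranges of the exponents were made to increase with $j$ only for the sake of the next proof.

\begin{proof}[Proof of Corollary~\ref{cor:FK}]
Let $N=\lfloor24\delta/\varepsilon\rfloor+1$. Apply Proposition~\ref{prop:main} with $t=2$, $a_1=g^N$, $a_2=h^N$ and all $g_j=1$. We obtain $x_j=a_1^pa_2^q$ and $x_k=a_1^{p'}a_2^{q'}$ with $x_j^{-1}x_k\in\sh(G)$, where $0<p<p'\le RM$ and $0<q<q'\le RM$. The element $x_j^{-1}x_k$ is conjugate to $g^{N(p'-p)}h^{N(q'-q)}$. Both exponents lie between $1$ and $NRM=162\,l\,(l!)^4N$.
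\end{proof}

\subsection{Positive density of $\sh(G)$}\label{subsec:density}

We first recover \cite[Lemma~1.6]{CW25}, with a bound on the size of the finite set. The proof follows the standard argument that a set of integers meeting every large set of differences has bounded gaps.

\begin{lemma}\label{lem:cover}
Under the hypotheses of Theorem~\ref{thm:SH}, there is a set $F\subset G$ with $\sharp F\le R^3M^{2l}$ such that $gF$ meets $\sh(G)$ for every $g\in G$.
\end{lemma}

\begin{proof}
Take $a_1,\ldots,a_l$ as in the proof of Theorem~\ref{thm:SH}, and let $P=P_1\cup\cdots\cup P_R$, so that $\sharp P\le RM^l$. Consider the sequences $g_1,\ldots,g_r$ in $G$ such that $(g_jP)^{-1}g_kP$ is disjoint from $\sh(G)$ whenever $j<k$. Every sequence of length one qualifies, and Proposition~\ref{prop:main} forces $r<R$. Fix a longest such sequence.

No $g\in G$ can be appended to it. So for each $g$ there are $j\le r$ and $p,q\in P$ with $(g_jp)^{-1}gq\in\sh(G)$. Conjugating, we get $gq(g_jp)^{-1}\in\sh(G)$. Hence $F=\bigcup_{j\le r}P(g_jP)^{-1}$ has the required property.
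\end{proof}

As in \cite{CW25}, density now follows by a count that goes back to Cumplido--Wiest \cite{CuW18}.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $F$ be given by Lemma~\ref{lem:cover}, and choose $L$ with $F\subset S^{\le L}$. For $n\ge L$ we have $S^{\le n-L}\subset(S^{\le n}\cap\sh(G))F^{-1}$ and $S^{\le n}=S^{\le n-L}S^{\le L}$. Therefore
\[
\sharp S^{\le n}\le\sharp\bigl(S^{\le n}\cap\sh(G)\bigr)\cdot\sharp F\cdot\sharp S^{\le L},
\]
and we may take $c=(2\cdot\sharp F\cdot\sharp S^{\le L})^{-1}$.
\end{proof}

We close with an example showing that the size of $F$ has to depend on $l$.

\begin{example}
Let $G=(D_\infty)^l$ act on $X_i=\mathbb R$ through the standard action of its $i$-th infinite dihedral factor. Then $\sh(G)$ lies in the translation subgroup $\mathbb Z^l$, which has index $2^l$. Any set $F$ as in Lemma~\ref{lem:cover} must meet every coset of this subgroup. So $\sharp F\ge2^l$, and $F$ cannot be chosen inside $\sh(G)$.
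\end{example}

\end{document}
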